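# Maximal Sobolev regularity for dissipative SPDEs without symmetry: cubic growth is the threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bignamini and Ferrari proved that the domain of the $L^2(\nu)$-generator of a dissipative semilinear SPDE with invariant measure $\nu$ is contained in $W^{2,2}(\nu)$, provided the generator is symmetric. We remove the symmetry assumption when the derivative of the nonlinearity grows at most quadratically, and we show that it cannot be removed for any faster growth. For Lipschitz nonlinearities we find the order of the best dimension-free constant. For arbitrary polynomial growth we prove second-order regularity with an arbitrarily small loss of integrability.

## 1. Introduction

### 1.1 Setting

On a real separable Hilbert space $(\mathcal X,\|\cdot\|)$ consider
$$dX=(AX+F(X))\,dt+Q^\alpha dW,\qquad \alpha\ge0,$$
where $W$ is a cylindrical Wiener process.

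**(H1)** $Q$ is self-adjoint, positive, injective and compact. $A$ is self-adjoint, $A\le-\zeta_1<0$, and $e^{tA}$ commutes with $Q$. For some $\eta_0\in(0,1)$,
$$\int_0^\infty t^{-\eta_0}\operatorname{Tr}[e^{2tA}Q^{2\alpha}]\,dt<\infty.$$
The map $F:\mathcal X\to\mathcal X$ is locally Lipschitz with polynomial growth, and $\langle F(x)-F(y),x-y\rangle\le\zeta_2\|x-y\|^2$ with $\zeta_2<\zeta_1$.

Under (H1) the equation has a unique mild solution and a unique invariant probability $\nu$, which has all moments [BF, §2.2 and Theorem 3.2]. The transition semigroup $P_t$ is a strongly continuous contraction semigroup on $L^p(\nu)$ for $1\le p<\infty$. We denote its generator by $N_p$.

Let $(e_k)$ be an orthonormal basis of common eigenvectors of $A$ and $Q$. Let $\Pi_n$ be the orthogonal projection onto $\mathcal X_n=\operatorname{span}(e_1,\dots,e_n)$. Put $H=Q^\alpha\mathcal X$, with norm $|h|=\|Q^{-\alpha}h\|$.

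**(H2)** There are $\zeta,M>0$ and $\beta\ge0$ such that, for $x\in\mathcal X$ and $h\in\bigcup_n\mathcal X_n$, we have $F(x+h)-F(x)\in H$ and
$$\langle Ah+F(x+h)-F(x),h\rangle_H\le-\zeta|h|^2,$$
$$|F(x+h)-F(x)|\le M(1+\|x\|+\|h\|)^\beta|h|.$$

For $\alpha=0$, Hypotheses 1.7 of [BF] with growth exponent $m$ imply (H1) and (H2) with $\beta=m-1$. For $\alpha>0$, (H2) measures the growth of $F'$ in $\mathcal L(H)$, whereas [BF] measures it in $\mathcal L(\mathcal X)$. For their nonlinearities $F=Q^{2\alpha}G$, our growth condition holds if $\|G'(x)\|\le C(1+\|x\|)^\beta$. We do not assume that $F$ is differentiable.

We write $\nabla$ and $\nabla^2$ for the gradient and Hessian along $H$. Hessians always carry the Hilbert–Schmidt norm. Let $\mathcal P$ be the class of smooth functions on a Euclidean space whose derivatives of all orders grow at most polynomially, and let
$$\mathcal C=\{\varphi\circ\Pi_n: n\ge1,\ \varphi\in\mathcal P(\mathcal X_n)\}.$$
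For $1<q<\infty$, $W^{2,q}(\nu)$ is the domain of the closure of $(\nabla,\nabla^2)|_{\mathcal C}$ in $L^q(\nu)$. Closability is checked in §5. By the usual trigonometric approximation, $W^{2,2}(\nu)$ is the space $W^{2,2}_\alpha(\mathcal X,\nu)$ of [BF].

### 1.2 Previous results

The regularity theorem [BF, Theorem 1.9] gives $\operatorname{Dom}(N_2)\subset W^{1,2}(\nu)$. It gives $\operatorname{Dom}(N_2)\subset W^{2,2}(\nu)$ **if $N_2$ is symmetric**. The core theorem of [BF] was later extended to more singular drifts in [B].

The other second-order results in infinite dimensions known to me concern two classes.

- **Gradient systems** are treated in [DL, CF]. Da Prato and Lunardi [DL] also study non-gradient perturbations. Their second-order estimates are relative to the Gibbs measure of the unperturbed system.
- **Non-symmetric linear drifts** are treated in [MN, ACF], following the finite-dimensional results of [L, MPRS].

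In both classes the measure is explicit. For nonlinear non-gradient drifts, first-order results are available, such as functional inequalities [DDG, BF] and integration by parts along fixed directions [DD].

### 1.3 New results

**Theorem A.** Assume (H1) and (H2), and let $\lambda>0$. No symmetry is assumed.

**(a)** If $\beta\le2$, then $\operatorname{Dom}(N_2)\subset W^{2,2}(\nu)$ and
$$\|\nabla^2u\|_2+\|(-A)^{1/2}\nabla u\|_2\le C\|(\lambda-N_2)u\|_2,$$
with $C$ independent of $u$ and $\lambda$. Moreover, $\operatorname{Dom}(N_p)\subset W^{2,p}(\nu)$ for $1<p\le2$.

**(b)** If $\beta=0$, then, with an absolute constant $C_0$,
$$\|\nabla^2u\|_2^2\le C_0\log(e+M/\lambda)\,\|(\lambda-N_2)u\|_2^2 .$$

**(c)** For every $\beta$, $\operatorname{Dom}(N_p)\subset W^{2,q}(\nu)$ whenever $1<q\le2$ and $q<p<\infty$.

All these inclusions are continuous.

**Theorem B (sharpness).**

**(a)** Let $g:[0,\infty)\to[0,\infty)$ tend to infinity, however slowly. There is an equation with $\alpha=0$ and smooth $F$, satisfying Hypotheses 1.7 of [BF] with $m=4$, such that
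$$\|F'(x)\|\le\|x\|^2g(\|x\|)\qquad\text{and}\qquad\operatorname{Dom}(N_2)\not\subset W^{2,2}(\nu).$$

**(b)** There is $c_0>0$ with the following property. Whenever $M/\lambda$ is large enough, some finite-dimensional equation with $\alpha=\beta=0$ and constant $M$ admits $u\ne0$ with
$$\|\nabla^2u\|_2^2\ge c_0\log(M/\lambda)\,\|(\lambda-N_2)u\|_2^2 .$$

Thus, for white noise, the symmetry assumption can be deleted from the embedding in [BF, Theorem 1.9] exactly when $m\le3$. We do not address $W^{2,p}$ regularity for $p>2$.

For example, Theorem A(b) covers reaction–diffusion systems on $(0,1)$ with the Dirichlet Laplacian, space-time white noise, and any Lipschitz reaction term whose one-sided Lipschitz constant is below $\pi^2$. Theorem A(a) covers $F(x)=-\|x\|^2(x+Sx)$, where $\alpha=0$ and $S$ is a skew-adjoint contraction.

### 1.4 Method

The Bochner identity bounds $\|\nabla^2u\|_2^2$ by $2\int\langle\nabla f,\nabla u\rangle\,d\nu$, where $f=(\lambda-N_2)u$. Symmetry is normally used to move the derivative off $f$. We do this on Wiener space instead (Proposition 2). The key is an inequality for the Wiener chaos expansion (Lemma 1), which avoids both second derivatives of $F$ and traces of $F'$.

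The step from $L^2$ to smaller exponents uses a known technique, the Brézis–Strauss decomposition [BS], as applied to weak-type estimates in [OSS, CCLZ, BHV].

## 2. Finite dimensions and a chaos inequality

In §§2–4 we work on $\mathbb R^d$, and $C$ denotes absolute constants. Let
$$b(x)=Ax+F(x),\qquad L=\tfrac12\Delta+b\cdot\nabla,$$
where $A$ is symmetric, $A\le0$, and $F\in\mathcal P^d$. We assume that, for some $\zeta>0$, $c\ge0$ and some positive $\kappa\in\mathcal P$,
$$\langle b'(x)h,h\rangle\le-\zeta|h|^2,\qquad\|F'\|_{\rm op}\le\kappa,\qquad|\nabla\kappa|\le c\kappa. \tag{1}$$
Let $\nu$ be the invariant measure and put $R_\lambda=(\lambda-L)^{-1}$. For matrices, $|\cdot|$ is the Hilbert–Schmidt norm.

We use the following standard facts. The measure $\nu$ has all moments, and $\int Lf\,d\nu=0$ for $f\in\mathcal P$. Differentiating the flow shows that $P_t$ preserves $\mathcal P$, with polynomial bounds uniform in $t$. Hence $R_\lambda$ preserves $\mathcal P$ too. Finally,
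$$|\nabla P_tf|^2\le\frac{P_t(f^2)}t,\qquad \operatorname{Var}_\nu f\le\frac{\|\nabla f\|_2^2}{2\zeta},\qquad \operatorname{Ent}_\nu(f^2)\le\frac{\|\nabla f\|_2^2}{\zeta}. \tag{2}$$
The first inequality follows from the Bismut–Elworthy–Li formula. The other two follow from the Gaussian Poincaré and logarithmic Sobolev inequalities and (3) below.

Let $(X(t))_{t\in\mathbb R}$ be the stationary solution driven by a two-sided Brownian motion. We measure time backwards, with the following notation.

- $\xi_r=X(-r)$ and $K_r=F'(\xi_r)$.
- For $r\le s$, $J_{r,s}$ is the derivative of the flow from time $-s$ to time $-r$, and $J_s=J_{0,s}$.
- $D_s$ is the Malliavin derivative at time $-s$; see [N].

Then $J_{r,t}=J_{r,s}J_{s,t}$ for $r\le s\le t$, and
$$\partial_sJ_{r,s}=J_{r,s}(A+K_s),\qquad\|J_{r,s}\|_{\rm op}\le e^{-\zeta(s-r)},\qquad D_sf(\xi_r)=1_{\{s>r\}}J_{r,s}^*\nabla f(\xi_r). \tag{3}$$

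Let $\mathbf n_r$ be the number operator of the noise in the time interval $(-r,0)$. Write $\|\cdot\|_\Omega$ for the norm of $L^2(\Omega)$. Then
$$\|(1+\mathbf n_r)^{1/2}Y\|_\Omega^2=\mathbb E|Y|^2+\mathbb E\int_0^r|D_sY|^2ds. \tag{4}$$
The operator $\mathbf n_r$ commutes with multiplication by bounded functions of the noise before time $-r$. In particular, it commutes with $J_{r,t}^*$.

**Lemma 1.** Let $Z\in\mathbb D^{1,2}$ be real-valued and put $a(r)=\|(1+\mathbf n_r)^{-1/2}D_rZ\|_\Omega^2$. Suppose that, for some $m\ge0$ and almost all $0<r<t<T$,
$$\|(1+\mathbf n_r)^{-1/2}D_tZ\|_\Omega\le a(r)^{1/2}+m. \tag{5}$$
Then, for almost every $t\in(0,T)$,
$$a(t)\le 128\,\|Z\|_\Omega^2/t+18m^2 .$$

*Proof.* Normalize $\|Z\|_\Omega=1$, and let $Z=\sum_n I_n(z_n)$ be the chaos expansion. As in Guichardet's model of Fock space [G], the densities $n!\,|z_n(s_1,\dots,s_n)|^2$ define a random finite set $\mathcal S\subset(0,\infty)$. Denote the corresponding expectation by $\widehat{\mathbb E}$. The operator $\mathbf n_r$ multiplies the kernels by $n_r=\#(\mathcal S\cap(0,r))$.

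Since $D_sZ=\sum_n nI_{n-1}(z_n(s,\cdot))$, for every nonnegative $\Phi$ we have
$$\widehat{\mathbb E}\sum_{s\in\mathcal S}\Phi(s,\mathcal S\setminus\{s\})=\int\langle D_sZ,\Phi(s,\cdot)D_sZ\rangle_\Omega\,ds, \tag{6}$$
where $\Phi(s,\cdot)$ acts by multiplication on kernels.

Fix $t<T$. For $0\le r\le t$ set
$$y(r)=\widehat{\mathbb E}\log\frac{1+n_t}{1+n_r}.$$
Write the logarithm as a telescoping sum over the points of $\mathcal S\cap(r,t)$. By (6), $y$ is absolutely continuous and
$$-y'(r)=\Big\langle D_rZ,\log\Big(1+\frac1{1+\mathbf n_r}\Big)D_rZ\Big\rangle_\Omega\ge\frac{a(r)}2. \tag{7}$$
By Jensen's inequality, (6) and (5),
$$e^{y(r)}-1\le\widehat{\mathbb E}\,\frac{n_t-n_r}{1+n_r}=\int_r^t\|(1+\mathbf n_r)^{-1/2}D_sZ\|_\Omega^2\,ds\le2t\,(a(r)+m^2).$$
Therefore
$$y+\tfrac12y^2\le-4ty'+2tm^2 .$$

Suppose $y(t/2)>2tm^2$. Since $y$ is nonincreasing, $(1/y)'\ge1/(8t)$ on $(0,t/2)$, and so $y(t/2)\le16$. In all cases, (7) and $y(t)=0$ give
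$$\int_{t/2}^ta(r)\,dr\le32+4tm^2 .$$
Since $\mathbf n_t\ge\mathbf n_r$, (5) gives $a(t)\le2a(r)+2m^2$. Averaging over $r\in(t/2,t)$ completes the proof. ∎

## 3. A dimension-free divergence estimate

Fix $\mu>0$ with $\mu\ge c^2$. For $j\ge0$ put
$$T_j=\frac{2^{-j}}\mu,\qquad V_j=T_j^{3/2}\int_0^{T_j}r^{-1/2}\kappa(\xi_r)^2dr .$$
Since $V_{j+1}\le V_j/2$, we can define
$$\ell=\min\{j\ge0:V_j<2\},\qquad\Lambda=1/T_\ell=2^\ell\mu .$$

The quantity $V_j/(2T_j^2)$ is an average of the variables $\kappa(\xi_r)^2$, and each $\xi_r$ has law $\nu$. Let $\Phi\ge0$ be increasing, with $z\mapsto\Phi(\sqrt z)$ convex. Jensen's and Markov's inequalities give
$$\mathbb P(\Lambda>2^j\mu)=\mathbb P(V_j\ge2)\le\frac{\int\Phi(\kappa)\,d\nu}{\Phi(2^j\mu)}. \tag{8}$$

**Proposition 2.** For $f\in\mathcal P$ and $w\in\mathcal P^d$,
$$\Big|\int\langle\nabla f,w\rangle\,d\nu\Big|\le C\|f\|_2\Big(\|w'\|_2^2+\|(-A)^{1/2}w\|_2^2+\mathbb E\big[\Lambda|w(\xi_0)|^2\big]\Big)^{1/2}.$$

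*Proof.* **Step 1: localization.** Choose a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\chi_j=\chi(V_j)$ for $j\ge0$, and $\chi_j=0$ for $j<0$. Then $\chi_j=0$ for $j<\ell$, and $\chi_j=1$ for $j>\ell$.

Define
$$\gamma_j(r)=2\chi'(V_j)T_j^{3/2}r^{-1/2}(\kappa\nabla\kappa)(\xi_r)1_{\{r<T_j\}}$$
for $j\ge0$, and $\gamma_j=0$ for $j<0$. By (1) and (3),
$$D_s\chi_j=\int_0^sJ_{r,s}^*\gamma_j(r)\,dr,\qquad\int_0^\infty|\gamma_j(r)|\,dr\le Cc\,1_{\{\ell=j\}}. \tag{9}$$

Fix $j\ge0$, write $T=T_j$, and set
$$Y=(\chi_j-\chi_{j-1})\,w(\xi_0),\qquad Z=(\chi_{j+1}-\chi_{j-2})\,f(\xi_0).$$
Both $Y$ and $DY$ vanish outside $\Omega_j=\{j-1\le\ell\le j\}$. On $\Omega_j$ we have
$$V_j<2,\qquad 1/T\le2\Lambda,\qquad D_rZ=J_r^*\nabla f(\xi_0).$$
Define
$$\phi_j=\|f(\xi_0)1_{\{j-2\le\ell\le j+1\}}\|_\Omega,$$
$$G_j=1_{\Omega_j}\big(|w'(\xi_0)|^2+|(-A)^{1/2}w(\xi_0)|^2+\Lambda|w(\xi_0)|^2\big)^{1/2}.$$
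Since $c^2\le\Lambda$, (3) and (9) give
$$T^{-1/2}|Y|+|D_sY|\le CG_j. \tag{10}$$

It suffices to prove
$$|\mathbb E\langle\nabla f(\xi_0),Y\rangle|\le C\phi_j\|G_j\|_\Omega. \tag{11}$$
Indeed, $\sum_j(\chi_j-\chi_{j-1})=1$ and $\sum_j\phi_j^2\le4\|f\|_2^2$, and each outcome lies in at most two of the sets $\Omega_j$. Summing (11) and applying Cauchy–Schwarz then gives the proposition.

**Step 2: a representation of the identity matrix.** For $0\le r\le T$ define the deterministic matrices
$$S_r=(1-r/T)e^{rA},\qquad U_r=-AS_r-\partial_rS_r=T^{-1}e^{rA}-2AS_r .$$
By (3), $\partial_s(J_{r,s}S_s)=J_{r,s}(K_sS_s-U_s)$. Hence
$$\Theta_r:=\int_r^TJ_{r,s}U_s\,ds=S_r+\int_r^TJ_{r,s}K_sS_s\,ds. \tag{12}$$
Since $(\int_0^T\kappa(\xi_s)\,ds)^2\le V_j$, we have $\|\Theta_r\|_{\rm op}\le3$ on $\Omega_j$. Taking $r=0$ in (12) gives
$$I=\int_0^TJ_r(U_r-K_rS_r)\,dr. \tag{13}$$
Consequently,
$$\mathbb E\langle\nabla f(\xi_0),Y\rangle=\mathbb E\int_0^T\langle D_rZ,U_rY\rangle\,dr-\mathbb E\int_0^T\langle D_rZ,K_rS_rY\rangle\,dr. \tag{14}$$

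**Step 3: the first term of (14).** This term equals $\mathbb E[Z\delta(h)]$, where $\delta$ is the Skorokhod integral and $h_r=1_{\{r<T\}}U_rY$. The covariance formula for $\delta$ [N, §1.3] reads
$$\mathbb E\,\delta(h)^2=\mathbb E\int|h_r|^2dr+\mathbb E\iint\operatorname{Tr}(D_sh_r\,D_rh_s)\,dr\,ds .$$
By the spectral theorem,
$$\int_0^T|U_rY|^2dr\le\frac2T|Y|^2+4|(-A)^{1/2}Y|^2\le CG_j^2 .$$
By cyclicity of the trace, the double integral equals $\operatorname{Tr}(\Gamma^2)$, where $\Gamma=\int_0^T(D_sY)U_s\,ds$. By (3), (9) and Fubini's theorem,
$$\Gamma=(\chi_j-\chi_{j-1})\,w'(\xi_0)\Theta_0+w(\xi_0)\int_0^T(\gamma_j-\gamma_{j-1})(r)^*\,\Theta_r\,dr .$$
Thus $|\operatorname{Tr}(\Gamma^2)|\le|\Gamma|^2\le CG_j^2$. The first term of (14) is therefore at most $C\phi_j\|G_j\|_\Omega$ in absolute value.

**Step 4: the second term of (14).** For $r<t$, (3) and (9) give
$$D_tZ=J_{r,t}^*D_rZ+f(\xi_0)\int_r^tJ_{s,t}^*(\gamma_{j+1}-\gamma_{j-2})(s)\,ds .$$
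The contraction $J_{r,t}^*$ commutes with $\mathbf n_r$, so (5) holds with $m=Cc\phi_j$. Since $c^2\le1/T$, Lemma 1 yields
$$\|(1+\mathbf n_r)^{-1/2}D_rZ\|_\Omega\le C\phi_jr^{-1/2}\qquad\text{for a.e. }r<T.$$
For $s<r$ we have $D_sK_r=0$. So (4) and (10) give
$$\|(1+\mathbf n_r)^{1/2}K_rS_rY\|_\Omega^2\le CT\,\mathbb E[\kappa(\xi_r)^2G_j^2].$$
Pair these two bounds and apply Cauchy–Schwarz with the measure $r^{-1/2}dr$. The second term of (14) is then bounded by
$$C\phi_jT^{1/2}\int_0^Tr^{-1/2}\big(\mathbb E[\kappa(\xi_r)^2G_j^2]\big)^{1/2}dr\le C\phi_j\big(\mathbb E[V_jG_j^2]\big)^{1/2}\le C\phi_j\|G_j\|_\Omega .$$
This proves (11). ∎

## 4. Hessian estimates in finite dimensions

**Proposition 3.** Let $f\in\mathcal P$, $\lambda>0$ and $u=R_\lambda f$.

**(i)** If $\int e^{\varepsilon\kappa}d\nu\le I_0$ for some $\varepsilon>0$, then
$$\|\nabla^2u\|_2+\|(-A)^{1/2}\nabla u\|_2\le C(\zeta,c,\varepsilon,I_0)\,\|f\|_2 .$$

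**(ii)** If $2\le p<\infty$ and $\theta=p/(p-2)\in(1,\infty]$, then
$$\|\nabla^2u\|_2^2\le C\log\Big(e+\frac{c^2+\|\kappa\|_{2\theta}}\lambda\Big)\|f\|_p^2 .$$

*Proof.* For any $u\in\mathcal P$, the identity $\int L|\nabla u|^2d\nu=0$ gives
$$\mathcal E(u):=-\int\langle\nabla Lu,\nabla u\rangle\,d\nu=\int\Big(\tfrac12|\nabla^2u|^2-\langle b'\nabla u,\nabla u\rangle\Big)d\nu .$$
By (1),
$$\tfrac12\|\nabla^2u\|_2^2+\zeta\|\nabla u\|_2^2\le\mathcal E(u),\qquad\|(-A)^{1/2}\nabla u\|_2^2\le\mathcal E(u)+\int\kappa|\nabla u|^2d\nu. \tag{15}$$
For $u=R_\lambda f$ we have $\mathcal E(u)\le\int\langle\nabla f,\nabla u\rangle\,d\nu$. Proposition 2 with $w=\nabla u$ therefore gives
$$\mathcal E(u)\le C\|f\|_2\,(\mathcal E(u)+\mathcal R)^{1/2},\qquad\mathcal R=\mathbb E\big[(\Lambda+\kappa(\xi_0))\,|\nabla u(\xi_0)|^2\big]. \tag{16}$$

(i) Take $\mu=1+c^2$. Let $C'$ denote constants depending only on $\zeta,c,\varepsilon,I_0$. By (8) with $\Phi(z)=\cosh(\varepsilon z)$,
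$$\mathbb P(\Lambda>2^j\mu)\le2I_0e^{-\varepsilon2^j\mu}.$$
Hence $\mathbb Ee^{\varepsilon\Lambda/4}\le C'$. By Cauchy–Schwarz, $\Xi=\varepsilon(\Lambda+\kappa(\xi_0))/8$ satisfies $\mathbb Ee^\Xi\le C'$.

Apply the entropy inequality
$$\mathbb E[\Xi v^2]\le\operatorname{Ent}(v^2)+\mathbb E[v^2]\log\mathbb Ee^\Xi$$
to $v=|\nabla u(\xi_0)|$. Together with (2) and (15), it gives
$$\mathcal R\le C'(\|\nabla^2u\|_2^2+\|\nabla u\|_2^2)\le C'\mathcal E(u).$$
Now (16) yields $\mathcal E(u)\le C'\|f\|_2^2$, and (15) proves (i).

(ii) We may assume $\|\kappa\|_{2\theta}<\infty$. Take $\mu=\lambda+c^2+\|\kappa\|_{2\theta}$. If $\theta=\infty$, then $\Lambda=\mu$. Otherwise, (8) with $\Phi(z)=z^{2\theta}$ gives $\mathbb P(\Lambda>2^j\mu)\le2^{-2\theta j}$. In both cases $\|\Lambda\|_{L^\theta(\Omega)}\le5\mu$.

We first estimate $R_\mu f$. By (2),
$$\|\nabla R_\mu f\|_p\le\|f\|_p\int_0^\infty e^{-\mu t}t^{-1/2}dt=\sqrt{\pi/\mu}\,\|f\|_p .$$
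Apply (16) to $R_\mu f$. Hölder's inequality gives $\mathcal R\le6\pi\|f\|_p^2$, and hence
$$\|\nabla^2R_\mu f\|_2\le C\|f\|_p. \tag{17}$$

Next let $h(t)=\|P_tf\|_2^2$. Then $h'=-\|\nabla P_tf\|_2^2\le0$ and $h''=2\mathcal E(P_tf)\ge\|\nabla^2P_tf\|_2^2$. Integration by parts gives
$$\int_0^\infty t\,\|\nabla^2P_tf\|_2^2\,dt\le\|f\|_2^2 .$$
By Cauchy–Schwarz and Frullani's integral,
$$\|\nabla^2(R_\lambda-R_\mu)f\|_2^2\le\|f\|_2^2\int_0^\infty(e^{-\lambda t}-e^{-\mu t})^2\frac{dt}t\le\|f\|_2^2\log\frac\mu\lambda .$$
Together with (17), this proves (ii). ∎

## 5. Proof of Theorem A

From now on, constants may depend on the data.

**Step 1: Galerkin approximation.** Let $F_n:\mathcal X_n\to\mathcal X_n$ be the convolution of $\Pi_nF|_{\mathcal X_n}$ with a smooth probability density supported in $\{\|x\|\le1/n\}$. The maps $F_n$ have components in $\mathcal P$ and satisfy a common polynomial growth bound. They inherit the one-sided bound of (H1). Also, $F_n(x_n)\to F(x)$ whenever $x_n\in\mathcal X_n$ and $x_n\to x$.

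On the Euclidean space $(\mathcal X_n,|\cdot|)$, the process $\Pi_nQ^\alpha W$ is a standard Brownian motion. By (H2), the drift $Ax+F_n(x)$ satisfies (1) with
$$\kappa(x)=3^\beta M(1+\|x\|^2)^{\beta/2},\qquad c=\beta\|Q^\alpha\| .$$
Let $L_n$ and $\nu_n$ be the corresponding generator and invariant measure.

For $1\le q<\infty$, dominated convergence gives
$$\epsilon_{n,q}:=\|\Pi_nF-F_n\circ\Pi_n\|_{L^q(\nu;\mathcal X)}\to0 .$$
Let $X$ solve the SPDE with initial law $\nu$. Let $X^n$ solve the Galerkin equation with the same noise and initial value $\Pi_nX(0)$. Then
$$\frac d{dt}\|\Pi_nX-X^n\|\le-(\zeta_1-\zeta_2)\|\Pi_nX-X^n\|+\|\Pi_nF(X)-F_n(\Pi_nX)\| .$$
Letting $t\to\infty$, we find that the $q$-Wasserstein distance between $\nu\circ\Pi_n^{-1}$ and $\nu_n$ is at most $\epsilon_{n,q}/(\zeta_1-\zeta_2)$. So $\nu_n\to\nu$ weakly, and each moment is bounded uniformly in $n$.

By Itô's formula, $\mathcal C\subset\operatorname{Dom}(N_p)$. For $u\in\mathcal C$ depending only on $\Pi_nx$,
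$$N_pu(x)=L_nu(\Pi_nx)+u'(x)\big(\Pi_nF(x)-F_n(\Pi_nx)\big). \tag{18}$$
Fix $u\in\mathcal C$. Skorokhod's representation theorem and uniform integrability give
$$\|(\lambda-L_n)u\|_{L^p(\nu_n)}\to\|(\lambda-N_p)u\|_{L^p(\nu)} .$$
The norms of $u$ and of its derivatives converge in the same way.

**Step 2: $\mathcal C$ is a core for $N_p$.** Let $f\in\mathcal C$ be Lipschitz. Such functions are dense in $L^p(\nu)$. For large $n$ put $u_n=((\lambda-L_n)^{-1}f)\circ\Pi_n\in\mathcal C$. The Galerkin flow contracts $\|\cdot\|$, so $\operatorname{Lip}u_n\le\operatorname{Lip}f/\lambda$. By (18),
$$\|(\lambda-N_p)u_n-f\|_p\le\epsilon_{n,p}\operatorname{Lip}f/\lambda\to0 .$$
Thus $(\lambda-N_p)\mathcal C$ is dense in $L^p(\nu)$, which means that $\mathcal C$ is a core.

**Step 3: closability.** Let $\partial_k$ be the derivative along $e=Q^\alpha e_k$. Identity (13) holds for any $T>0$. With $T=1$ it gives, for the $n$-th system with $n\ge k$,
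$$\int\partial_kf\,d\nu_n=\mathbb E\int_0^1\langle D_rf(\xi_0),(U_r-K_rS_r)e\rangle\,dr .$$
The process $(U_r-K_rS_r)e$ is adapted in the original direction of time, and is bounded by $C_k(1+\kappa(\xi_r))$. Its Skorokhod integral is thus an Itô integral, with all moments bounded uniformly in $n$. Letting $n\to\infty$,
$$\Big|\int\partial_kf\,d\nu\Big|\le C_{k,q}\|f\|_q,\qquad f\in\mathcal C,\quad q>1 .$$
Apply this to $f\varphi$, where $\varphi\in\mathcal C$ is bounded with bounded gradient. It follows that $\partial_k$ is closable in $L^q(\nu)$. Since $\partial_k\mathcal C\subset\mathcal C$, the operator $(\nabla,\nabla^2)$ is closable too.

**Step 4: the $L^2$ bounds for the Hessian.** Suppose $\beta\le2$. The function $\|x\|$ is $\|Q^\alpha\|$-Lipschitz for $|\cdot|$, and its means under $\nu_n$ are bounded. The logarithmic Sobolev inequality in (2) and Herbst's argument give
$$\sup_n\int e^{\varepsilon\kappa}d\nu_n<\infty$$
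for some $\varepsilon>0$. So Proposition 3(i) holds uniformly in $n$.

Proposition 3(ii) holds uniformly in $n$ for every $\beta$ when $p>2$. When $\beta=0$ it also applies with $p=2$, $c=0$ and $\kappa=M$.

By Step 1 these estimates pass to $\nu$ for $u\in\mathcal C$. By Steps 2 and 3 they extend to the domains of the generators. Here we also use the elementary bound $\|\nabla u\|_2\le\sqrt{2/\lambda}\,\|(\lambda-N_2)u\|_2$. This proves (a) for $p=2$, all of (b), and (c) for $p>2$.

**Step 5: smaller exponents.** Let $p_0=2$ if $\beta\le2$. Otherwise let $p_0>2$ be arbitrary. By Step 4, the operator
$$\mathcal Tf=(\nabla u,\nabla^2u),\qquad u=(\lambda-N_2)^{-1}f,$$
is bounded from $L^{p_0}$ to $L^2$.

Fix $f\in L^{p_0}$, $t>0$ and $1\le p\le2$. On $L^2(\nu)$, the operator $\lambda-N_2$ is maximal monotone and strongly monotone, and $t\|\cdot\|_1$ is convex and continuous. The sum of $\lambda-N_2$ and the subdifferential of $t\|\cdot\|_1$ is therefore surjective [Br]. So there are $w\in\operatorname{Dom}(N_2)$ and $g$ with
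$$f=(\lambda-N_2)w+g,\qquad|g|\le t,\qquad g=t\operatorname{sgn}w\ \text{ on }\{w\ne0\}.$$

The function $\hat g=|g/t|^{p-1}\operatorname{sgn}g$ satisfies $|\hat g|\le1$ and $\hat gw=|w|$. Since $P_s$ contracts $L^1$, we have $\int(P_sw-w)\hat g\,d\nu\le0$. It follows that $\int(f-g)\hat g\,d\nu\ge0$, and hence $\|g\|_p\le\|f\|_p$. With $\tau=(\|f\|_p/t)^p$ we obtain
$$\nu(w\ne0)\le\tau,\qquad\|g/t\|_{p_0}^{p_0}\le\tau .$$

Since $f-g\in L^{p_0}$, Step 4 gives $w\in W^{2,2}(\nu)$. Choose $\Phi\in C_c^\infty(\mathbb R)$ with $\Phi'(0)=1$. As $\epsilon\to0$, the functions $\epsilon\Phi(w/\epsilon)$ tend to $0$ and their gradients tend to $1_{\{w=0\}}\nabla w$, both in $L^2$. By closedness, $\nabla w=0$ a.e. on $\{w=0\}$. The same argument applied to each $\partial_kw$ shows that $\nabla^2w=0$ a.e. there.

Thus $\mathcal Tf=\mathcal Tg$ a.e. on $\{w=0\}$, and Chebyshev's inequality gives
$$\nu(|\mathcal Tf|>t)\le\tau+C\tau^{2/p_0}.$$
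If $p_0=2$, the case $p=1$ is a weak $(1,1)$ bound. Marcinkiewicz interpolation then gives $\|\mathcal Tf\|_p\le C\|f\|_p$ for $1<p\le2$. In general, integrating the tail bound gives $\|\mathcal Tf\|_q\le C\|f\|_p$ for $q<2p/p_0$, and $p_0$ can be taken arbitrarily close to $2$. Steps 2 and 3 complete the proof of (a) and (c). ∎

## 6. Proof of Theorem B

### 6.1 The logarithm is necessary

Fix a nonzero $\varphi\in C_c^\infty((1,2))$, small enough that $\psi(z)=z\varphi'(z)-\frac12\varphi''(z)$ satisfies $|\psi'|\le1$. On $\mathbb R^{n+1}$, with coordinates $y_0,\dots,y_n$, define the drift $b$ by
$$b(y)=\big(-y_0,\ \psi(y_0)-y_1,\ y_1-y_2,\ \dots,\ y_{n-1}-y_n\big).$$
Then $b(0)=0$ and $\|b'\|_{\rm op}\le2$. Moreover,
$$\langle b'h,h\rangle\le-\frac12\Big(h_0^2+\sum_{i=1}^n(|h_i|-|h_{i-1}|)^2\Big)\le-\omega_n|h|^2,\qquad\omega_n=\frac1{2(n+1)^2}.$$

Put $v_i=\sum_{j=i}^n1/j$, so that $v_1\ge\log(n+1)$. Define
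$$u(y)=v_1\varphi(y_0)+\sum_{i=1}^nv_iy_i+\text{const},$$
with the constant chosen so that $u$ has mean zero. The invariant law of $y_0$ is $\mathcal N(0,\frac12)$. Hence $\|\nabla^2u\|_2^2=c_1v_1^2$, with $c_1>0$ independent of $n$. The nonlinear terms in $Lu$ cancel, leaving
$$f:=Lu=-\sum_{i=1}^n\frac{y_i}i .$$

Let $p(t)=J_t^*\nabla f$, and set $p_{n+1}=0$. By (3),
$$\dot p_0=\psi'p_1-p_0,\qquad\dot p_i=p_{i+1}-p_i\quad(1\le i\le n).$$
So $\frac d{dt}p_i^2\le p_{i+1}^2-p_i^2$ for $0\le i\le n$, and therefore
$$\frac d{dt}\sum_{i=0}^n(i+1)p_i^2\le-|p|^2 .$$
Since $f$ has mean zero,
$$\|f\|_2^2=\int_0^\infty\|\nabla P_tf\|_2^2\,dt\le\mathbb E\int_0^\infty|p(t)|^2dt\le\sum_{i=1}^n\frac{i+1}{i^2}\le2v_1 .$$
The Poincaré inequality and the identity $\|\nabla u\|_2^2=-2\int uLu\,d\nu$ give $\omega_n\|u\|_2\le\|Lu\|_2$. Thus
$$\|\nabla^2u\|_2^2\ge\frac{c_1}8\log(n+1)\,\big(\omega_n\|u\|_2+\|Lu\|_2\big)^2. \tag{19}$$

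Take $A=-\omega_nI$ and $F(y)=b(y)+\omega_ny$. Then (H1) and (H2) hold with $\alpha=\beta=0$, $\zeta_2=0$ and Lipschitz constant $3$.

Replacing $b$ by $\sigma b(\sigma\,\cdot)$ and $u$ by $u(\sigma\,\cdot)$ leaves $\|u\|_2$ unchanged. It multiplies the Lipschitz constant, $\omega_n$, $\|Lu\|_2$ and $\|\nabla^2u\|_2$ by $\sigma^2$. Choose $\sigma^2=M/3$, and let $n$ be the largest integer with $\sigma^2\omega_n\ge\lambda$. Then (19) proves Theorem B(b). ∎

Now choose $\sigma^2=1/\omega_n$ instead, and cut $u$ off at infinity. For every $K$ we obtain a dimension $d$, a drift $b\in\mathcal P^d$ and a function $u\in C_c^\infty(\mathbb R^d)$ such that $b(0)=0$, $b'$ is bounded, $\langle b'h,h\rangle\le-|h|^2$, and
$$\|\nabla^2u\|_{L^2(\nu_b)}>K\big(\|u\|_{L^2(\nu_b)}+\|Lu\|_{L^2(\nu_b)}\big). \tag{20}$$
Here $\nu_b$ is the invariant measure of $L=\frac12\Delta+b\cdot\nabla$.

### 6.2 Moving the example far from the origin

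We now place a copy of (20), at length scale about $1/\rho$, at distance $\rho$ from the origin.

**Lemma 4.** Fix $K$, let $d$ be as in (20), and let $a\ge1$. There is a constant $C_*$ such that, for all large $k$, some $F\in\mathcal P^{1+d}$ has the following properties.

1. $\langle F'(x)h,h\rangle\le\frac12|h|^2$.
2. $F=0$ on $\{|x|\le k^2/2\}$, and $\|F'(x)\|_{\rm op}\le C_*|x|^2$ everywhere.
3. Let $\mathcal L=\frac12\Delta+(F(x)-ax)\cdot\nabla$. Some $U\in C_c^\infty(\mathbb R^{1+d})$ satisfies $\|\nabla^2U\|_2>K\|(1-\mathcal L)U\|_2$, where the norms refer to the invariant measure of $\mathcal L$.

*Proof.* Constants in this proof may depend on $b,u,a$, but not on $k$. Fix a smooth nondecreasing $\eta$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

**Step 1: truncating the drift.** Let $\Psi(y)=\eta(|y|)\,y/\sqrt{1+|y|^2}$. Both $\Psi$ and $\Psi'$ are bounded. The matrix $\Psi'$ is symmetric and nonnegative, and it is uniformly positive on $\{2\le|y|\le4\}$. Set
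$$b_k(y)=\big(1-\eta(|y|/(2k))\big)\,b(y)-C_1k\,\Psi(y/k).$$
Differentiating the cutoff produces a term that is bounded uniformly in $k$ and supported in $\{2k\le|y|\le4k\}$. For a sufficiently large fixed $C_1$, we therefore have
$$b_k=b\ \text{ on }\{|y|\le k\},\qquad\langle b_k'h,h\rangle\le0,\qquad\|b_k'\|_{\rm op}\le C,\qquad|b_k|\le Ck .$$

**Step 2: the nonlinearity.** Write $x=(z,y)\in\mathbb R\times\mathbb R^d$. Put
$$\rho=k^8,\qquad\sigma=a\rho,\qquad q(x)=|y|^2/k^4+(16z/\rho)^2 .$$
Define $F=(0,\Phi_1+\Phi_2)$, where
$$\Phi_1=\eta(8z/\rho)\,\sigma b_k(\sigma y),\qquad\Phi_2=-k^4\eta(q)\,y .$$
The $y$-derivatives of both $\Phi_1$ and $\Phi_2$ have nonpositive symmetric part.

The map $\Phi_1$ is supported in $\{z\ge\rho/8\}$. It satisfies $\|\partial_y\Phi_1\|_{\rm op}\le C\rho^2$ and $|\partial_z\Phi_1|\le Ck$.

The map $\Phi_2$ vanishes on $\{|x|\le k^2/2\}$ for large $k$. It satisfies $\|\partial_y\Phi_2\|_{\rm op}\le Ck^4$ and $|\partial_z\Phi_2|\le Ck^6/\rho=Ck^{-2}$. These bounds prove property 2.

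On $\{z\ge\rho/8\}$ we have $\Phi_2=-k^4y$. There, for $h=(h_0,\bar h)$,
$$\langle F'h,h\rangle\le Ck|h_0||\bar h|-k^4|\bar h|^2\le Ck^{-2}h_0^2 .$$
Elsewhere $\Phi_1=0$, so $\langle F'h,h\rangle\le Ck^{-2}|h|^2$. This proves property 1 for large $k$.

**Step 3: the invariant measure near $z=\rho$.** Let $(z(t),y(t))$ be the stationary diffusion with generator $\mathcal L$. Its first component is an autonomous Ornstein–Uhlenbeck process with covariance $e^{-a|t|}/(2a)$.

Let $\widetilde{\mathbb P}$ be the probability measure with density proportional to $e^{2\sigma z(0)}$. Under $\widetilde{\mathbb P}$, the process $z$ is Gaussian with the same covariance and with mean $\rho e^{-a|t|}$. The noise driving $y$ is still a Brownian motion independent of $z$. We claim that
$$\text{the law of }\sigma y(0)\text{ under }\widetilde{\mathbb P}\text{ converges weakly to }\nu_b\text{ as }k\to\infty. \tag{21}$$

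Put
$$Y(t)=\sigma y(t/\sigma^2),\qquad T=\sigma^2/a=ak^{16},\qquad\epsilon=(a+k^4)/\sigma^2 .$$
Let $B$ be the rescaled Brownian motion driving $Y$. Let $Y_*$ be the stationary solution of $dY_*=b(Y_*)\,dt+dB$. Each of the following events has $\widetilde{\mathbb P}$-probability tending to $1$.

- **$z\ge\rho/4$ on $[-1/a,0]$.** The mean of $z$ is at least $\rho/e$ on this interval, and the law of its fluctuations does not depend on $k$.
- **$|Y_*|\le k-1$ on $[-T,0]$.** The supremum of $|Y_*|$ over a unit interval has all moments, so a union bound applies.
- **$|Y(-T)-Y_*(-T)|\le T/4$.** Since $\langle\Phi_1+\Phi_2,y\rangle\le0$, Itô's formula, conditionally on the path $z$, gives $\mathbb E[|y(t)|^2\mid z]\le d/(2a)$. The change of measure preserves this conditional bound, and $T/\sigma\to\infty$.

On the intersection of these events, $dY=(b_k(Y)-\epsilon Y)\,dt+dB$ on $[-T,0]$. The symmetric part of $b_k'$ is nonpositive everywhere, and is at most $-I$ on the unit ball around $Y_*$. So $\varrho=|Y-Y_*|$ satisfies
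$$\dot\varrho\le-\min(\varrho,1)+\epsilon k .$$
For large $k$ this forces $\varrho\le1$ on $[-T/2,0]$. It follows that $\varrho(0)\le e^{-T/2}+\epsilon k\to0$, which proves (21).

**Step 4: the test function.** Let $U=e^{\sigma z}u(\sigma y)$. For large $k$ we have $b_k=b$ on the support of $u$. A direct computation gives
$$\sigma^{-2}e^{-\sigma z}(1-\mathcal L)U=\Big(\frac z\rho-\frac12\Big)u-\frac12\Delta u-\eta(8z/\rho)\,b\cdot\nabla u+O(\epsilon),$$
where $b$, $u$ and the derivatives of $u$ are evaluated at $\sigma y$.

Since $z(0)/\rho\to1$ in $L^2(\widetilde{\mathbb P})$, (21) shows that the $L^2(\widetilde{\mathbb P})$-norm of this expression tends to $\|\frac12u-Lu\|_{L^2(\nu_b)}$. On the other hand,
$$\sigma^{-2}e^{-\sigma z}|\nabla^2U|\ge|\nabla^2u|(\sigma y),$$
and the norm of the right side tends to $\|\nabla^2u\|_{L^2(\nu_b)}$.

By (20) and the definition of $\widetilde{\mathbb P}$, the strict inequality in property 3 holds for large $k$. Since $z$ is Gaussian, it persists when we cut $U$ off at sufficiently large $|z|$. ∎

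### 6.3 Proof of Theorem B(a)

For each $K\in\mathbb N$, let $d_K$ be the dimension in (20), and put $a_K=K^4(1+d_K)^2$. Apply Lemma 4 with $a=a_K$. Choose $k=k_K\ge K$ so large that
$$\min(g(t),t)\ge C_*\qquad\text{for all }t\ge k_K^2/2 .$$
Call the resulting functions $F_K$ and $U_K$. Define
$$\mathcal X=\bigoplus_K\mathbb R^{1+d_K},\qquad A=\bigoplus_K(-a_KI),\qquad F=\bigoplus_KF_K,\qquad Q=-A^{-1},\qquad\alpha=0 .$$

Since $\sum_K(1+d_K)a_K^{-1/2}<\infty$, the operator $Q$ is compact and the trace condition holds with $\eta_0=1/2$. On each bounded set only finitely many $F_K$ are nonzero, so $F$ is smooth. Lemma 4 gives
$$\langle F'(x)h,h\rangle\le\tfrac12\|h\|^2,\qquad\|F'(x)\|\le\|x\|^2\min(g(\|x\|),\|x\|).$$
Thus Hypotheses 1.7 of [BF] hold with $\zeta_1=1$, $\zeta_2=\frac12$ and $m=4$. So do (H1) and (H2), with $\beta=3$.

Each block evolves autonomously, so the $K$-th marginal of $\nu$ is the invariant measure in Lemma 4. The functions $U_K\in\mathcal C$ therefore satisfy
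$$\|\nabla^2U_K\|_2>K\|(1-N_2)U_K\|_2\qquad\text{for every }K .$$
If $\operatorname{Dom}(N_2)$ were contained in $W^{2,2}(\nu)$, the closed graph theorem would make the inclusion continuous. This contradicts the last inequality. ∎
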